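\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\DInd}{D-Ind}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Real}{Re}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\torus}{\mathfrak{t}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
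\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Qs}{Q^{\mathrm{spin}}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\begin{document}

\title{Quantisation commutes with reduction for cocompact actions of unimodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that quantisation commutes with reduction, as an identity in $K_0(C^*G)$, for every proper, cocompact Hamiltonian action of a connected unimodular Lie group $G$. Nothing is assumed about the image of the momentum map, its regular values, or the stabilisers of the action. The main step is a structure theorem: every such action is induced from a compact Hamiltonian manifold for a compact subgroup. For semisimple $G$, this shows that the momentum map is automatically strongly elliptic, and it gives an unconditional multiplicity formula for discrete series representations. We also consider the Hochs--Landsman conjecture on reduction at zero, for unimodular groups with any number of components. Under the usual freeness assumption it holds whenever the reduced space is nonempty. When the reduced space is empty it can fail, already for the hyperbolic plane.
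\end{abstract}

\tableofcontents

\section*{Introduction}

Let a compact connected Lie group $K$ act in a Hamiltonian way on a compact, prequantised symplectic manifold $M$. The principle that quantisation commutes with reduction is the identity
\begin{equation} \label{eq intro}
Q_K(M) = \sum_{\OO} Q(M_{\OO})\, Q_K(\OO)
\end{equation}
in the representation ring of $K$. Here $\OO$ runs over the quantisable coadjoint orbits, and $M_{\OO}$ is the reduced space at $\OO$. For Dolbeault quantisation, this is due to Meinrenken \cite{Mein2} and Meinrenken and Sjamaar \cite{MS}. The general $\Spin^c$ version is due to Paradan and Vergne \cite{PV}.

For a proper, cocompact action of a noncompact group $G$, Landsman \cite{Landsman} defined $Q_G(M)$ as an element of $K_0(C^*G)$. Hochs \cite{Hochs} computed the multiplicity of a discrete series representation in this class when $G$ is semisimple with $\rank G = \rank K$, for a maximal compact subgroup $K$. His theorem has three further hypotheses: the momentum map takes values in the strongly elliptic set, the stabilisers are abelian, and one reduces at a regular value. The first of these is what makes $M$ equal to $G \times_K N$ for a compact Hamiltonian $K$-manifold $N$.

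Later work has replaced this first hypothesis by others. Paradan \cite{Paradan}, building on Weinstein \cite{Weinstein} and on work of Duflo and Vargas, derives it for reductive groups from the assumption that the momentum map is proper. Hochs and Mathai \cite{HM2} treat $\Spin^c$-manifolds and almost connected groups. Their reduced spaces belong to a momentum map that is constructed from a slice by a special choice of connection, rather than to a given symplectic momentum map. For reduction at zero, Hochs and Landsman \cite{HL} conjectured that quantisation commutes with reduction for all unimodular groups. Mathai and Zhang \cite{MZ} proved this for high powers of the prequantum line bundle, and for all powers if $\g^*$ has an invariant inner product.

We show that no hypothesis on the momentum map is needed, and that semisimplicity is not needed either. Every proper, cocompact Hamiltonian action of a connected unimodular group is induced from a compact Hamiltonian manifold (Theorem \ref{thm structure}). It follows that \eqref{eq intro} holds for all these actions, for both kinds of quantisation (Theorem \ref{thm main}). For semisimple groups we obtain Hochs's formula without its hypotheses (Corollary \ref{cor ds}). Finally, Theorem \ref{thm zero} proves the Hochs--Landsman conjecture for nonempty reduced spaces, under the freeness assumption of \cite{HL,MZ}, and disproves it for empty ones.

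\subsection*{Outline of this paper}

The results are stated in Section \ref{sec results}. Section \ref{sec image} contains two constraints that cocompactness places on a momentum map. One is a maximum principle, which controls semisimple ideals. The other is a volume argument, which controls solvable ideals. They are combined in Section \ref{sec structure} to prove the structure theorem. In Section \ref{sec induction}, we pass to the compact case by the `quantisation commutes with induction' method of \cite{Hochs}. Section \ref{sec zero} is about reduction at zero, where we extend an estimate of Tian and Zhang \cite{TZ}.

\section{Quantisation commutes with reduction for unimodular groups} \label{sec results}

\subsection{Quantisation}

Let $G$ be a Lie group. By a \emph{cocompact Hamiltonian $G$-manifold} we mean a nonempty symplectic manifold $(M,\omega)$ with a \emph{proper} symplectic $G$-action, such that $M/G$ is compact, together with an equivariant momentum map $\Phi\colon M \to \g^*$. Our sign convention is $d\Phi_X = \iota_{X_M}\omega$. For $\xi \in \g^*$ we write $B_{\xi}(X,X') := \langle \xi, [X,X']\rangle$. Then
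\begin{equation} \label{eq basic}
\omega_m(X_M, X'_M) = B_{\Phi(m)}(X,X'), \qquad T_m\Phi(T_mM) = \g_m^0.
\end{equation}
The reduced space at an orbit $\OO = G\cdot \xi$ is $M_{\OO} = M_{\xi} := \Phi^{-1}(\xi)/G_{\xi}$.

A \emph{prequantum line bundle} is an equivariant Hermitian line bundle $L$ with an invariant Hermitian connection of curvature $-i\omega$, such that $\nabla_{X_M} - \mathcal{L}_X = i\Phi_X$. An invariant compatible almost complex structure gives a Dirac operator $D$ on $\bigwedge^{0,*}T^*M \otimes L$. The \emph{Dolbeault quantisation} is
\[
Q_G(M,L) := \mu_M^G[D] \quad \in K_0(C^*G),
\]
where $\mu_M^G$ is the analytic assembly map \cite{BCH}.

A \emph{$\Spin^c$-prequantisation} is an equivariant spinor bundle $\SSS$, graded by the symplectic orientation, whose determinant line bundle is a prequantum line bundle for $(2\omega, 2\Phi)$. Applying $\mu_M^G$ to its Dirac operator gives the \emph{$\Spin^c$-quantisation} $\Qs_G(M,\SSS)$.

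A coadjoint orbit $\OO$ with compact connected stabilisers has at most one prequantisation of each kind. It is called \emph{integral} if it has a prequantum line bundle, and \emph{admissible} if it has a $\Spin^c$-prequantisation. The resulting classes are denoted by $Q_G(\OO)$ and $\Qs_G(\OO)$.

\subsection{The compact case}

Let $H$ be a compact connected Lie group, and $Y$ a compact connected Hamiltonian $H$-manifold. Fix a positive Weyl chamber $\torus^*_+$. By the principal cross-section theorem \cite{LMTW}, there is a unique relatively open face $\sigma$ of $\torus^*_+$ that meets $\Phi(Y)$ and whose closure contains $\Phi(Y) \cap \torus^*_+$. It is called the \emph{principal face}. Let $\rho_H$ and $\rho_{\sigma}$ be half the sums of the positive roots of $H$ and of the stabiliser $H_{\sigma}$. Let $V_{\nu}$ be the irreducible representation with highest weight $\nu$.

\begin{theorem}[Meinrenken--Sjamaar \cite{MS}, Paradan--Vergne \cite{PV}] \label{thm cpt}
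\mbox{}
\begin{enumerate}
\item[(a)] One has $Q_H(Y,L) = \sum_{\PP} Q(Y_{\PP})\, Q_H(\PP)$, summed over the integral orbits $\PP \subset \Phi(Y)$.
\item[(b)] One has $\Qs_H(Y,\SSS) = \sum_{\PP} \Qs(Y_{\PP})\, \Qs_H(\PP)$, summed over the admissible orbits $\PP \subset \Phi(Y)$ that meet $\sigma$. The multiplicity of $V_{\lambda - \rho_H}$ in $\Qs_H(Y,\SSS)$ is $\Qs(Y_{\lambda - \rho_{\sigma}})$ if $\lambda - \rho_{\sigma} \in \sigma$, and zero otherwise.
\end{enumerate}
\end{theorem}

At regular values, the integers $Q(Y_{\PP})$ and $\Qs(Y_{\PP})$ are indices of Dirac operators on orbifolds. At other values they are defined by desingularisation, as in \cite{MS,PV}. They are zero for empty reduced spaces.

Part (b) is the Hamiltonian case of Theorems 1.3 and 1.4 in the arXiv version of \cite{PV}. There the sum is over orbits whose stabiliser has the same semisimple part as the generic stabiliser in $Y$. By \cite{LMTW}, that semisimple part is $[\h_{\sigma}, \h_{\sigma}]$. So within $\Phi(Y)$ these are the orbits through $\sigma$, which are the orbits of maximal dimension in $\Phi(Y)$.

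\subsection{The structure of cocompact Hamiltonian actions}

\begin{definition}
Let $H<G$ be a closed subgroup, and $\g = \h \oplus \m$ an $H$-invariant decomposition. Identify $\h^*$ with $\m^0$. An open, $H$-invariant subset $\Omega \subset \h^*$ is a \emph{slice} if the map
\[
G \times_H \Omega \to \g^*, \qquad [g,\xi] \mapsto g\cdot \xi,
\]
is a diffeomorphism onto an open set.
\end{definition}

The map is a local diffeomorphism precisely if $B_{\xi}$ is nondegenerate on $\m$ for all $\xi \in \Omega$. If $\Omega$ is a slice, then $G_{\xi} = H_{\xi}$ for all $\xi \in \Omega$.

\begin{theorem}[Structure theorem] \label{thm structure}
Let $G$ be a connected unimodular Lie group, and $K<G$ a maximal compact subgroup. Let $M$ be a connected cocompact Hamiltonian $G$-manifold.
\begin{enumerate}
\item[(i)] There is a slice $\Omega_K \subset \kk^*$ with $\Phi(M) \subset G \cdot \Omega_K$.
\item[(ii)] There are a closed connected subgroup $H<K$ and a \emph{convex} slice $\Omega \subset \h^*$ with $\Phi(M) \subset G \cdot \Omega$.
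\end{enumerate}
The sets $N := \Phi^{-1}(\Omega_K)$ and $Y := \Phi^{-1}(\Omega)$ are compact connected symplectic submanifolds, and
\[
M \cong G \times_K N \cong G \times_H Y.
\]
In particular, all elements of $\Phi(M)$ have compact connected stabilisers.
\end{theorem}

So if $G$ is semisimple with finite centre, the mere existence of $M$ forces $\rank G = \rank K$, and $\Phi(M)$ consists of strongly elliptic elements.

\begin{example} \label{ex sharp}
Unimodularity, connectedness of $G$ and cocompactness are all needed.
\begin{enumerate}
\item The nonunimodular group $\R^2 \rtimes \R_{>0}$ acts on $\R^2$ by translations and dilations. It acts freely and properly on the complement of the zero section in $T^*\R^2$, with a circle as quotient. This group has odd dimension and no nontrivial compact subgroups, so none of its coadjoint stabilisers is compact.
\item In the Heisenberg group with compact centre, let $G$ be the inverse image of $\R \times \Z \subset \R^2$. Then $G$ is unimodular, and $\R^2$ is a cocompact Hamiltonian $G$-manifold. The noncompact abelian group $G^0$ fixes all of $\g^*$.
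\item The action of $G$ on $T^*G$ is proper, and its momentum map is surjective.
\end{enumerate}
\end{example}

\subsection{The main result}

Theorem \ref{thm structure} identifies the reduced spaces of $M$ with those of $Y$. Hence their quantisations are defined by the compact theory, including at singular values.

\begin{theorem}[Quantisation commutes with reduction] \label{thm main}
Let $G$ be a connected unimodular Lie group, and $M$ a connected cocompact Hamiltonian $G$-manifold. For every prequantum line bundle $L$, one has
\[
\boxed{Q_G(M,L) = \sum_{\OO} Q(M_{\OO})\, Q_G(\OO)}
\]
in $K_0(C^*G)$, summed over the integral orbits in $\Phi(M)$. For every $\Spin^c$-prequantisation $\SSS$, one has
\[
\boxed{\Qs_G(M,\SSS) = \sum_{\OO} \Qs(M_{\OO})\, \Qs_G(\OO),}
\]
summed over the admissible orbits that have maximal dimension among the orbits in $\Phi(M)$. Both sums are finite.
\end{theorem}

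\subsubsection*{Discrete series representations}

Now let $G$ be connected and semisimple with finite centre, with Cartan decomposition $\g = \kk \oplus \p$. As in \cite{Hochs}, we pass to a double cover if necessary, so that the action of $K$ on $\p$ lifts to $\Spin(\p)$. A discrete series representation $\HH$ defines a multiplicity map
\[
R_G^{\HH}\colon K_0(C^*G) \to K_0(C^*_rG) \to \Z,
\]
see \cite{Lafforgue} and \cite[Section 1.4]{Hochs}. Let $\lambda \in \torus^*_+$ be its Harish-Chandra parameter, where $\torus^*_+$ is a Weyl chamber for $K$.

Let $\sigma$ be the principal face of $N$, and view the reduced spaces of $M$ as reduced spaces of $N$. No noncompact root vanishes on the connected set $\Phi(N) \cap \torus^*_+$. Let $R_n^+$ be the set of noncompact roots that are positive on it, and put
\[
\varepsilon(\lambda) := (-1)^{\#\{\alpha \in R_n^+;\ (\alpha, \lambda)<0\}}.
\]

\begin{corollary}[Reduction at discrete series representations] \label{cor ds}
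For every connected cocompact Hamiltonian $G$-manifold $M$ with a $\Spin^c$-prequantisation $\SSS$,
\[
R_G^{\HH}\bigl(\Qs_G(M,\SSS)\bigr) =
\begin{cases}
\varepsilon(\lambda)\, \Qs(M_{\lambda - \rho_{\sigma}}) & \text{if $\lambda - \rho_{\sigma} \in \sigma$;}\\
0 & \text{otherwise.}
\end{cases}
\]
If the generic stabiliser is abelian, the right hand side equals $\Qs(M_{\lambda})$.
\end{corollary}

The last sentence contains the main theorem of \cite{Hochs}. We grade all spinors by the symplectic orientation, and with this normalisation the factor $(-1)^{\dim(G/K)/2}$ of that paper does not appear.

\subsection{Reduction at the trivial representation}

Integration over $G$ induces a map $R_G^0\colon K_0(C^*G) \to \Z$. Conjecture 1.1 in \cite{HL} states that
\begin{equation} \label{eq HL}
R_G^0\bigl(Q_G(M,L)\bigr) = Q(M_0)
\end{equation}
if $G$ is unimodular and $0$ is a regular value of $\Phi$. The case $M_0 = \emptyset$ is included; it is the subject of an example in the introduction of \cite{HL}.

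\begin{theorem}[The Hochs--Landsman conjecture] \label{thm zero}
Let $G$ be a unimodular Lie group, with any number of components. Let $M$ be a cocompact Hamiltonian $G$-manifold with a prequantum line bundle $L$. Put $q(p) := R_G^0(Q_G(M,L^p))$.
\begin{enumerate}
\item[(i)] If $0 \in \Phi(M)$, then the identity component $G^0$ is compact.
\item[(ii)] If $G^0$ is compact, then $q$ is a quasi-polynomial on the whole range $p \geq 1$. It is zero if $0 \notin \Phi(M)$. If $G$ acts freely on $\Phi^{-1}(0)$, then \eqref{eq HL} holds.
\item[(iii)] Let $G = \SU(n,1)$, let $M \subset \mathbb{P}^n(\C)$ be the unit ball, and let $L$ be the tautological line bundle. Then $M_0 = \emptyset$, but $q(n+1) = (-1)^n$. So \eqref{eq HL} fails for the prequantum line bundle $L^{n+1}$.
\end{enumerate}
\end{theorem}

By (i) and (ii), equation \eqref{eq HL} holds whenever $\Phi^{-1}(0)$ is nonempty and acted on freely. By (iii), the restriction to high powers in \cite{MZ} is necessary in general, and no threshold works for all groups. Note that compactness of $G^0$ does not give an invariant inner product on $\g^*$, as the groups $\mathbb{T}^2 \rtimes \Z$ show.

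\section{The image of the momentum map} \label{sec image}

In this section, $G$ is any Lie group and $M$ is a cocompact Hamiltonian $G$-manifold.

\subsection{Cross-sections}

We need the following form of the symplectic cross-section theorem (compare \cite{LMTW} and \cite[Section 2]{Hochs}).

\begin{lemma} \label{lem cross}
Let $\Omega \subset \h^*$ be a slice with $\Phi(M) \subset G\cdot \Omega$. Then $Y := \Phi^{-1}(\Omega)$ is a cocompact Hamiltonian $H$-manifold with momentum map $\Phi|_Y$, and $M \cong G \times_H Y$. For $y \in Y$, there is a symplectically orthogonal decomposition
\begin{equation} \label{eq split}
T_yM \cong (\m, B_{\Phi(y)}) \oplus T_yY.
\end{equation}
If $M$ and $H$ are connected, then so is $Y$.
\end{lemma}
\begin{proof}
The composition $M \to G\cdot \Omega \to G/H$ is smooth and equivariant, with fibre $Y$ over $eH$. So $Y$ is a submanifold, $M \cong G \times_H Y$, and $T_yM = \m\cdot y \oplus T_yY$. For $X \in \m$, the function $\Phi_X$ vanishes on $Y$. Hence the two summands are symplectically orthogonal, and therefore symplectic. Now use \eqref{eq basic}. The last claim holds because $G \times Y \to M$ is a principal $H$-bundle.
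\end{proof}

\subsection{Semisimple ideals: a maximum principle}

\begin{lemma} \label{lem local}
Let $m \in M$, and let $\eta \in \g_m^0$ be fixed by $G_m$. Then $\Phi(m) + t\eta \in \Phi(M)$ for all $t$ close enough to $0$.
\end{lemma}
\begin{proof}
For $X \in \g_m$, the function $\Phi_X$ is locally constant on the fixed point manifold $M^{G_m}$. So near $m$, the map $\Phi$ sends this manifold into the affine space $\Phi(m) + (\g_m^0)^{G_m}$. Since $G_m$ is compact, the surjection $T_mM \to \g_m^0$ in \eqref{eq basic} stays surjective on $G_m$-invariant vectors. Hence this restriction of $\Phi$ is a submersion at $m$.
\end{proof}

Let $\s \subset \g$ be an $\Ad(G)$-invariant semisimple ideal. For $y \in \s$, define $y^{\flat} \in \g^*$ by $y^{\flat}(X) = \tr_{\s}(\ad y \circ \ad X)$. Define the equivariant map $\phi\colon M \to \s$ by requiring that $\phi(m)^{\flat}$ and $\Phi(m)$ agree on $\s$.

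\begin{proposition} \label{prop ss}
For every $m \in M$, there is a Cartan decomposition $\s = \s_+ \oplus \s_-$, with compact part $\s_+$, such that $\phi(m) \in \s_+$ and $\ad \phi(m)$ is invertible on $\s_-$.
\end{proposition}
\begin{proof}
Write $x = \phi(m)$, and let $x = x_e + x_h + x_n$ be its decomposition into commuting elliptic, hyperbolic and nilpotent parts. The group $G_m$ fixes each part.

\emph{Step 1:} for all $m$, the spectrum of $\ad x$ is imaginary.

\noindent
Let $h(m)$ be the sum of the squares of the real parts of the eigenvalues of $\ad_{\s} \phi(m)$. This function is continuous and invariant, so it attains its maximum at some point $m$. For $X \in \g_m$, the operator $\ad X$ has imaginary spectrum and commutes with $\ad x_h$. So the real number $x_h^{\flat}(X)$ is imaginary, hence zero. By Lemma \ref{lem local}, we have $x + tx_h \in \phi(M)$ for small $t>0$. At such a point $h$ equals $(1+t)^2h(m)$. Therefore $h = 0$.

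\emph{Step 2:} for all $m$, we have $x_n = 0$.

\noindent
Let $C$ be the closure of the group of automorphisms of $\s$ generated by $G_m$ and $\exp(\R \ad x_e)$. It is compact, so it commutes with a Cartan involution. The subalgebra $\s^C$ is stable under this involution, hence reductive in $\s$, and it contains $x_n$. Suppose $x_n \neq 0$. The Jacobson--Morozov theorem gives an $\mathfrak{sl}_2$-triple $(x_n, a, y)$ in $\s^C$. As $\ad y$ is nilpotent and commutes with $\ad \g_m$, we have $y^{\flat} \in \g_m^0$. By Lemma \ref{lem local},
\[
x_e + (x_n + ty) \in \phi(M)
\]
for small $t>0$. The element $x_n + ty$ commutes with $x_e$ and is conjugate to $\sqrt{t}\, a$. This contradicts Step 1.

\emph{Step 3:} invertibility.

\noindent
Let $\s = \s_+ \oplus \s_-$ be the Cartan decomposition from Step 2. Since it is $C$-invariant, $\s_+$ contains $x$ and the $\s$-components of all elements of $\g_m$. Suppose that a nonzero $y \in \s_-$ commutes with $x$. Then $y^{\flat} \in \g_m^0$, so by \eqref{eq basic} there is a curve $m_t$ with
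\[
\phi(m_t) = x + ty + O(t^2).
\]
For the inner product defined by the Cartan involution, $\ad x$ is antisymmetric and $\ad y$ is symmetric. So $\ad(x+ty)$ is a normal operator, and it has an eigenvalue with real part $bt$ for a fixed $b \neq 0$. A perturbation of size $O(t^2)$ moves the eigenvalues of a normal operator by $O(t^2)$. Again this contradicts Step 1.
\end{proof}

\subsection{Solvable ideals: a volume argument}

Let $Z$ be the largest compact connected subgroup of the centre of $G^0$. It is a normal torus in $G$. Let $\n$ be the nilradical of $\g$. Then
\begin{equation} \label{eq nil}
\n \cap \operatorname{Lie}(C) \subset \z \qquad \text{for every compact subgroup $C<G$.}
\end{equation}
Indeed, if $X$ lies in the left hand side, then $\ad X$ is both nilpotent and semisimple. So $X$ is central, and it generates a central torus in $G^0$.

We first pass to a closed stratum of a reduced space for $Z$, in the sense of Sjamaar and Lerman \cite{SL}. Write $\Phi_Z := \Phi|_{\z}$.

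\begin{lemma} \label{lem stratum}
Let $\tau \in \Phi_Z(M)$ be fixed by $G$. Then there is a cocompact Hamiltonian $G$-manifold $F$ on which $Z$ acts trivially, and whose momentum map restricts to the constant $\tau$ on $\z$.
\end{lemma}
\begin{proof}
By cocompactness, the pair $(\dim Z_m, \# \pi_0(Z_m))$ takes finitely many values. Let $A$ be the set of points of $\Phi_Z^{-1}(\tau)$ where this pair is lexicographically maximal. All points near a given point $m$ have $Z$-stabilisers inside $Z_m$. So $A$ is closed, and near $m \in A$ it equals $M^{Z_m} \cap \Phi_Z^{-1}(\tau)$. Near $Z\cdot m$, the torus $Z/Z_m$ acts freely on the symplectic manifold $M^{Z_m}$. Hence the components of $A/Z$ are Marsden--Weinstein quotients. The group $G$ acts properly and cocompactly on $A/Z$, and $\Phi$ descends to a momentum map because $Z$ acts trivially on $\g^*$. Let $F$ be the union of the components of largest dimension.
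\end{proof}

If $G$ acts properly and cocompactly on a manifold $F$, there is a \emph{cutoff function}: a nonnegative $f \in C_c^{\infty}(F)$ with $\int_G g^*f\, dg = 1$.

\begin{lemma} \label{lem stokes}
Suppose that $G$ is unimodular and preserves an orientation of $F$. Then $\int_F f\, d\beta = 0$ for every invariant form $\beta$ of degree $\dim F - 1$.
\end{lemma}
\begin{proof}
By Stokes' theorem and invariance of $\beta$,
\[
-\int_F f\, d\beta = \int_G \int_F (g^*f)\, df \wedge \beta \; dg
= \int_F f\, d\Bigl( \int_G (g^{-1})^*f\, dg \Bigr) \wedge \beta.
\]
The inner integral on the right equals $1$, by unimodularity.
\end{proof}

The next proposition is an analogue of the fact that a unimodular Lie algebra has no exact symplectic form (see \cite{LM}).

\begin{proposition} \label{prop volume}
Let $G$ be unimodular, and let $\tau$ and $F$ be as in Lemma \ref{lem stratum}. Let $\uu \supset \z$ be an $\Ad(G)$-invariant ideal whose intersection with the Lie algebra of any compact subgroup lies in $\z$. Suppose that $\zeta \in \g^*$ extends $\tau$, and that there is a smooth equivariant map $\Psi\colon F \to G\cdot \zeta$. Then $\uu \cap \g_{\zeta} = \z$.
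\end{proposition}
\begin{proof}
Write $\omega$ and $\Phi$ for the symplectic form and momentum map of $F$. The infinitesimal action is an injective, equivariant bundle map $F \times (\uu/\z) \to TF$. An invariant metric provides an equivariant left inverse $\theta \in \Omega^1(F; \uu/\z)$. The map $\Phi - \Psi$ vanishes on $\z$, so
\[
\alpha := \bigl\langle (\Phi - \Psi)|_{\uu}, \theta \bigr\rangle
\]
is a well-defined invariant one-form. For $X \in \uu$, Cartan's formula gives
\[
\iota_{X_F}(\omega + d\alpha) = d\Phi_X - d(\Phi_X - \Psi_X) = d\Psi_X.
\]

Suppose $\uu \cap \g_{\zeta} \neq \z$. Then at every $x \in F$, there is an $X \in \uu \cap \g_{\Psi(x)}$ outside $\z$. For this $X$ we have $X_F(x) \neq 0$. We also have $d_x\Psi_X = 0$, since the tangent space to $G\cdot \zeta$ at $\Psi(x)$ annihilates $\g_{\Psi(x)}$. So $\omega + d\alpha$ is degenerate everywhere. If $\dim F = 2k$, then $(\omega + d\alpha)^k = 0$, so $\omega^k = d\beta$ for an invariant form $\beta$. But $\int_F f\omega^k > 0$, which contradicts Lemma \ref{lem stokes}.
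\end{proof}

\section{Proof of the structure theorem} \label{sec structure}

Let $G$, $K$ and $M$ be as in Theorem \ref{thm structure}. We take three successive cross-sections, for subgroups $G > G_1 > K > H$. It follows from the definition that the intersection of two successive slices is a slice for $G$.

\subsection{From $G$ to a reductive subgroup}

The decomposition of $\g$ found here resembles the one in Anh's classification \cite{Anh} of unimodular groups with discrete series, which we do not use.

Let $\rr$ be the radical of $\g$. By Mostow's theorem \cite{Mostow}, a compact group of automorphisms of $\g$ preserves some Levi subalgebra. Let $\s$ be an $\Ad(K)$-invariant one, and put $\g_1 := \s + \kk$. Then $\g_1 = \s \oplus \cc$, where $\cc$ is the centraliser of the ideal $\s$ in $\g_1$. We have $\cc = \g_1 \cap \rr$. As $\cc$ is a solvable quotient of $\kk$, it is abelian.

Every element of $\cc$ has the form $X - X_{\s}$, where $X \in \kk$ and $X_{\s}$ is its $\s$-component. The element $X_{\s}$ commutes with $X$. It is semisimple in $\s$, so it acts semisimply on $\g$. Hence $\cc$ acts semisimply on $\g$, and $\g$ is a completely reducible $\g_1$-module.

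Choose a subspace $\n \subset \uu \subset \rr$ such that $\uu/\n$ is a complement to $(\cc + \n)/\n$ in $\rr/\n$. It is an ideal, because $[\g, \rr] \subset \n$. We have
\[
\g = \g_1 + \uu, \qquad \uu \cap \g_1 \subset \n.
\]
All compact subgroups of $G$ are conjugate into $K$. So by \eqref{eq nil}, the ideal $\uu$ satisfies the hypothesis of Proposition \ref{prop volume}.

Fix a $\g_1$-invariant complement to $\z$ in $\g$, and let $\vv$ be its intersection with $\uu$. For $\tau \in \z^*$, let $\zeta_{\tau} \in \g^*$ be the extension of $\tau$ by zero on this complement. It is fixed by $\g_1$, and hence by the connected group $K$. Set
\[
U := \{\tau \in \z^*;\ \text{$B_{\zeta_{\tau}}$ is nondegenerate on $\uu/\z$}\}.
\]

\begin{lemma} \label{lem U}
We have $\g = \g_1 \oplus \vv$ and $\Phi_Z(M) \subset U$.
\end{lemma}
\begin{proof}
Let $\tau \in \Phi_Z(M)$. It is fixed by the connected group $G$, so Lemma \ref{lem stratum} gives a manifold $F$. By Abels' theorem \cite{Abels}, there is a smooth equivariant map $F \to G/K$. Compose it with $G/K \to G\cdot \zeta_{\tau}$. Proposition \ref{prop volume} shows that $\uu \cap \g_{\zeta_{\tau}} = \z$. In particular $\uu \cap \g_1 = \z$, which is the first claim. If $X \in \uu$ satisfies $B_{\zeta_{\tau}}(X, \uu) = 0$, then $X \in \g_{\zeta_{\tau}}$, because $B_{\zeta_{\tau}}(X, \g_1) = 0$ as well. So $X \in \z$.
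\end{proof}

\begin{lemma} \label{lem G1}
The connected subgroup $G_1$ with Lie algebra $\g_1$ is closed. The set $\Omega_1 := \{\xi \in \g_1^* = \vv^0;\ \xi|_{\z} \in U\}$ is a slice, and $\Phi(M) \subset G\cdot \Omega_1$.
\end{lemma}
\begin{proof}
For $\eta \in \uu^*$, the form $B_{\eta}$ is a two-cocycle on the Lie algebra $\uu/\z$. Its cohomology class only depends on $\eta|_{\z}$. Since $\uu$ is an ideal in a unimodular Lie algebra and $\z$ is central, $\uu/\z$ is unimodular. So it has no nonzero coboundaries of top degree. Hence the top exterior power of $B_{\eta}$ only depends on $\eta|_{\z}$.

Let $\tau \in U$. We have shown that $B_{\eta}$ is nondegenerate on $\uu/\z$ for \emph{all} $\eta$ in the affine space
\[
\uu^*_{\tau} := \{\eta \in \uu^*;\ \eta|_{\z} = \tau\}.
\]
So all $G$-orbits in $\uu^*_{\tau}$ are open, and there is only one. The stabiliser of $\zeta_{\tau}|_{\uu}$ has Lie algebra $\g_1$, by a dimension count. It is connected, because $\uu^*_{\tau}$ is simply connected. Thus it equals $G_1$.

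An element $\xi \in \g^*$ extending $\tau$ lies in $\vv^0$ if and only if $\xi|_{\uu} = \zeta_{\tau}|_{\uu}$. Therefore $G \times_{G_1} \Omega_1$ maps bijectively onto the open set $\{\xi \in \g^*;\ \xi|_{\z} \in U\}$. This map is a local diffeomorphism, since $B_{\xi}$ is nondegenerate on $\vv \cong \uu/\z$. The image contains $\Phi(M)$ by Lemma \ref{lem U}.
\end{proof}

\subsection{From the reductive subgroup to $K$}

By Lemma \ref{lem cross}, the set $M_1 := \Phi^{-1}(\Omega_1)$ is a connected cocompact Hamiltonian $G_1$-manifold. Choose a $K$-invariant Cartan decomposition $\s = \s_+ \oplus \s_-$. The group $G_1$ acts transitively on the symmetric space of $\s$. Let $K'$ be the stabiliser of the base point. It contains $K$, has Lie algebra $\kk' = \s_+ \oplus \cc$, and is connected because the symmetric space is contractible. Put
\[
\Omega_2 := \{\xi \in (\kk')^*;\ \text{$B_{\xi}$ is nondegenerate on $\s_-$}\}.
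\]

This is a slice for $G_1$. Indeed, the element of $\s_+$ corresponding to $\xi \in \Omega_2$ defines a Killing field on the symmetric space, with a nondegenerate zero at the base point. It has no other zeros, since any two zeros are joined by a geodesic of zeros. Hence an element of $G_1$ that moves $\xi$ into $\Omega_2$ lies in $K'$, which is the required injectivity.

All Cartan decompositions of $\s$ are conjugate under $G_1$. So Proposition \ref{prop ss} gives $\Phi(M_1) \subset G_1 \cdot \Omega_2$. Thus $\Omega_K := \Omega_1 \cap \Omega_2$ is a slice for $G$, and $N := \Phi^{-1}(\Omega_K)$ is a connected cocompact Hamiltonian $K'$-manifold.

The connected group $K'$ has a Lie algebra of compact type. So it is the product of a compact group and a vector group $\R^j$. For $X \in \R^j$, the function $\Phi_X$ on $N$ is $K'$-invariant, and hence has a maximum. There $X_N$ vanishes, which by properness implies $X = 0$. We conclude that $K'$ is compact. So $K' = K$, and $N$ is compact. This proves part (i).

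\subsection{A convex slice}

Identify $\kk^*$ with $\kk = \s_+ \oplus \cc$, using minus the Killing form of $\s$ and any inner product on $\cc$. Let $T<K$ be a maximal torus. Since $\Omega_2$ meets $\torus$, the algebra $\torus$ is a Cartan subalgebra of $\g_1$. No noncompact root of $(\g_1, \torus)$ vanishes on the connected set $\Delta := \Phi(N) \cap \torus^*_+$. So there is a system of positive roots of $\g_1$, containing those of $K$, whose noncompact members are strictly positive on $\Delta$.

Let $H<K$ be the connected subgroup containing $T$ whose roots are the roots spanned by the \emph{compact simple} roots of this system. Let $\q \subset (\g_1)_{\C}$ be the sum of the root spaces for the other positive roots. It is $H$-invariant. Each of these other roots involves a noncompact simple root, so it is strictly positive on $\Delta$. Hence the set
\[
\Omega_3 := \{\xi \in \h;\ \text{the Hermitian operator $-i \ad \xi$ on $\q$ is positive definite}\}
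\]
contains $\Delta$. It is open, convex and $H$-invariant, and it lies in $\Omega_2$.

For $\xi \in \Omega_3$, the operator $\ad \xi$ is invertible on $\kk/\h$. Every $H$-orbit in $\Omega_3$ contains an element of $\torus^*_+$, and the stabiliser in $K$ of that element lies in $H$. Since $\torus^*_+$ is a fundamental domain for $K$, it follows that $\Omega_3$ is a slice for $K$.

Finally, the compact set $\Phi_Z(N) \subset U$ is convex, by the Atiyah--Guillemin--Sternberg theorem \cite{Atiyah,GS}. Let $U' \subset U$ be a convex open neighbourhood of it. Then
\[
\Omega := \{\xi \in \Omega_3;\ \xi|_{\z} \in U'\}
\]
is a convex slice for $G$, and $\Phi(M) \subset G\cdot \Omega$. The remaining claims follow from Lemma \ref{lem cross}, and from connectedness of coadjoint stabilisers in compact connected groups. \hfill $\square$

\section{Quantisation commutes with induction} \label{sec induction}

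\subsection{Induction of Dirac operators}

Let $G$ be unimodular, $H<G$ compact, and $\g = \h \oplus \m$ an $H$-invariant decomposition. Fix an invariant inner product on $\m$, and an $H$-equivariant graded Clifford module $S_{\m}$ for $\m$. For a representation $V$ of $H$, let $D^V$ be the Dirac operator on $G \times_H (S_{\m} \otimes V) \to G/H$. Define
\[
\Ind_H^G\colon R(H) \to K_0(C^*G), \qquad \Ind_H^G[V] := \mu_{G/H}^G[D^V].
\]
For maximal compact subgroups, the following result is the induction principle of \cite{Hochs}; see also \cite{HM2}. We include a proof of the version we need.

\begin{proposition} \label{prop ind}
Let $Y$ be a compact $H$-manifold with an equivariant graded Clifford module $\SSS_Y$ and Dirac operator $D_Y$. Let $D_M$ be a Dirac operator on
\[
G \times_H (S_{\m} \hot \SSS_Y) \to M := G \times_H Y.
\]
Then $\mu_M^G[D_M] = \Ind_H^G(\text{$H$-index}\, D_Y)$.
\end{proposition}
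\begin{proof}
The space of $L^2$-sections on $M$ is $\bigl(L^2(G) \otimes S_{\m} \hot L^2(\SSS_Y)\bigr)^H$. Let $X_j$ be an orthonormal basis of $\m$, viewed as left invariant vector fields. Consider the anticommuting operators
\[
D_1 := \sum_j X_j \otimes c(X_j) \hot 1, \qquad D_2 := 1 \otimes 1 \hot D_Y.
\]
The symmetric operator $D := D_1 + D_2$ has the same principal symbol as $D_M$, so $[D] = [D_M]$. The projection $\pi\colon M \to G/H$ is proper and equivariant, so $\mu_M^G = \mu_{G/H}^G \circ \pi_*$.

The projection onto $\ker D_2$ commutes with $G$, $C_0(G/H)$ and $D$. It splits $\pi_*[D]$ into two summands. The summand on $\ker D_2$ is $[D^V]$, for the graded representation $V = \ker D_Y$. On the orthogonal complement, $e := \operatorname{sign}(D_2)$ is an odd self-adjoint unitary that commutes with $G$ and $C_0(G/H)$. So $e$ defines a degenerate cycle. For $b(x) = x(1+x^2)^{-1/2}$, we have
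\[
e\, b(D) + b(D)\, e = 2|D_2|(1+D^2)^{-1/2} \geq 0.
\]
Cycles with a positive anticommutator are operator homotopic \cite[Proposition 17.2.7]{Blackadar}. So the second summand is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

Let $H$, $\Omega$ and $Y$ be as in Theorem \ref{thm structure}. Since $\Omega$ is convex, it contains an $H$-fixed point $\xi_0$. Choose an $H$-invariant complex structure $J_0$ on $\m$ compatible with $B_{\xi_0}$, and take $S_{\m} := \bigwedge_{\C}(\m, J_0)$.

\subsubsection*{Dolbeault quantisation}

By convexity again, the forms $B_{(1-t)\Phi(y) + t\xi_0}$ on $\m$ are nondegenerate for all $y \in Y$ and $t \in [0,1]$. So by \eqref{eq split}, a compatible almost complex structure on $M$ is equivariantly homotopic to the one induced by $J_0 \oplus J_Y$, for a compatible $J_Y$ on $Y$. Such a homotopy does not change the $K$-homology class of the Dirac operator. Proposition \ref{prop ind} gives
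\begin{equation} \label{eq QI}
Q_G(M,L) = \Ind_H^G\bigl(Q_H(Y, L|_Y)\bigr).
\end{equation}

The map $\PP \mapsto \OO := G\cdot \PP$ is a bijection from the $H$-orbits in $\Phi(Y)$ to the $G$-orbits in $\Phi(M)$. It preserves stabilisers, hence integrality, and $M_{\OO} = Y_{\PP}$. The argument for \eqref{eq QI} also applies to $\OO = G \times_H \PP$, with the same $\Omega$ and $S_{\m}$. So $Q_G(\OO) = \Ind_H^G(Q_H(\PP))$. Now apply $\Ind_H^G$ to Theorem \ref{thm cpt}(a).

\subsubsection*{$\Spin^c$-quantisation}

After a deformation of the Riemannian metric, we can write $\SSS|_Y = S_{\m} \hot \SSS_Y$, where $\SSS_Y$ is the spinor bundle of Clifford-linear maps from $S_{\m}$ to $\SSS|_Y$. The forms $B_{\xi}$, for $\xi \in \Omega$, all define the same orientation of $\m$. So $\SSS_Y$ is graded by the symplectic orientation of $Y$. Let $2\delta \in (\h^*)^H$ be the weight of $H$ on $\det_{\C}(\m, J_0)$. Then $\det \SSS_Y = \det \SSS|_Y \otimes \C_{-2\delta}$. Hence $\SSS_Y$ is a $\Spin^c$-prequantisation of $Y$ for the momentum map $\Phi|_Y - \delta$, and
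\[
\Qs_G(M,\SSS) = \Ind_H^G\bigl(\Qs_H(Y, \SSS_Y)\bigr).
\]

The same reasoning applies to $\OO = G\cdot(\PP + \delta)$, for any $H$-orbit $\PP \subset \Omega - \delta$. It shows that $\OO$ is admissible if and only if $\PP$ is, and that $\Qs_G(\OO) = \Ind_H^G(\Qs_H(\PP))$. The reduced space of $Y$ at $\PP$, for the shifted momentum map, is $M_{\OO}$. Moreover $\dim \OO = \dim \m + \dim \PP$. So the claim follows by applying $\Ind_H^G$ to Theorem \ref{thm cpt}(b). Both sums are finite because $Y$ is compact. \hfill $\square$

\subsection{Proof of Corollary \ref{cor ds}}

Here $G_1 = G$, and $\p$ is the complement to $\kk$ used in Section \ref{sec structure}. Apply Proposition \ref{prop ind} to $M = G \times_K N$, with the spin module $S_{\p}$. We grade it by the orientation defined by $B_{\xi}$ for $\xi \in \Phi(N)$. For $\xi \in \Delta$, the weights of a compatible invariant complex structure on $\p$ are the elements of $-R_n^+$. So the graded character of $S_{\p}$ is
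\[
\chi_{S_{\p}} = \prod_{\alpha \in R_n^+} \bigl(e^{\alpha/2} - e^{-\alpha/2}\bigr).
\]
The determinant line of $S_{\p}$ is trivial, so no shift of the momentum map occurs. In $K_0(C^*_rG)$, the map $\Ind_K^G$ is Dirac induction \cite[Section 5.4]{Hochs}, and we get
\[
\Qs_G(M,\SSS) = \DInd_K^G\bigl(\Qs_K(N, \SSS_N)\bigr).
\]

By \cite[Lemma 2.1.1]{Lafforgue}, the integer $R_G^{\HH}(\DInd_K^G[V])$ is the graded multiplicity of $V$ in $S_{\p}^* \otimes \HH$. We compute it as in \cite[Section 1.4]{Hochs}. With $r = \frac12 \dim \p$, Harish-Chandra's formula for the character of $\HH$ on the regular part of $T$ reads
\[
\Theta_{\lambda} = (-1)^r\, \frac{\sum_{w \in W(\kk,\torus)} \det(w)\, e^{w\lambda}}{\prod_{(\alpha, \lambda)>0} \bigl(e^{\alpha/2} - e^{-\alpha/2}\bigr)}.
\]
Also $\chi_{S_{\p}^*} = (-1)^r \chi_{S_{\p}}$. By Weyl's character formula, $\Theta_{\lambda}\chi_{S_{\p}^*}$ is $\varepsilon(\lambda)$ times the character of $V_{\lambda - \rho_K}$. The formula now follows from Theorem \ref{thm cpt}(b), applied to $N$.

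If the generic stabiliser is abelian, then $\sigma$ is the open chamber and $\rho_{\sigma} = 0$. In that case either $M_{\lambda}$ is empty, or $\lambda \in \Delta$ and $\varepsilon(\lambda) = 1$. \hfill $\square$

\section{Reduction at zero} \label{sec zero}

This section contains the proof of Theorem \ref{thm zero}. We use two results of Mathai and Zhang \cite{MZ}, for unimodular $G$.

First, an equivariant Dirac operator $D$ is Fredholm on the space of invariant sections, with the inner product $\int_M f \langle s, s'\rangle$ given by a cutoff function $f$. Its index is $\dim(\ker D^+)^G - \dim(\ker D^-)^G$, and does not change if an odd, self-adjoint, invariant bundle endomorphism is added to $D$. This index equals $R_G^0(\mu_M^G[D])$. See Section 2 of \cite{MZ} and Bunke's appendix to that paper.

Second, if $G$ acts freely on $\Phi^{-1}(0)$, then by Theorem 1.1 of \cite{MZ},
\begin{equation} \label{eq MZ}
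q(p) = Q(M_0, L_0^p) \qquad \text{for all large enough $p$,}
\end{equation}
where $L_0 \to M_0$ is the line bundle induced by $L$.

\subsection{Noncompact identity components}

\emph{Proof of part (i).} Suppose $0 \in \Phi(M)$. Apply Proposition \ref{prop volume} with $\tau = 0$, $\zeta = 0$ and $\uu = \n$, which is allowed by \eqref{eq nil}. It gives $\n = \z$. Then $[\rr,\rr] \subset \n$ is central, so $\rr$ is nilpotent, and $\rr = \z$. Hence $\g = \z \oplus \s$, with $\s = [\g,\g]$ semisimple. By Proposition \ref{prop ss} at a zero of $\Phi$, we have $\s_- = 0$. So $\s$ is of compact type, and $G^0$ is compact by Weyl's theorem. \hfill $\square$

\medskip \noindent
\emph{Proof of part (iii).} The bundle $L^{n+1}$ is the canonical bundle of the ball. It is positive, and its curvature defines an invariant K\"ahler form. By part (i), $M_0$ is empty. The invariant sections of $\bigwedge^{0,j}T^*M \otimes L^{n+1}$ are the invariant forms of type $(n,j)$. The centre of $K$ acts on such forms at the origin with a weight that is a nonzero multiple of $n-j$. So the only invariant ones are the multiples of the volume form, which has $j = n$. The index on invariant sections is therefore $(-1)^n$. \hfill $\square$

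\subsection{Localisation for compact identity components}

From now on, $G^0$ is compact. Then $\g = \z \oplus \s$, with $\s$ semisimple. We use the deformation of Tian and Zhang \cite{TZ}, defined with a family of inner products as in Hochs and Mathai \cite{HM1}. The point is to let the inner product vary only along the centre.

Choose a $G$-invariant metric on the bundle $M \times \z$. Add minus the Killing form on $\s$, to obtain an equivariant family of inner products $(\cdot,\cdot)_m$ on $\g$. Let $\psi(m) \in \g$ be dual to $\Phi(m)$ for $(\cdot,\cdot)_m$, and consider the invariant vector field $v(m) := \psi(m)_M(m)$. On $\bigwedge^{0,*}T^*M \otimes L^p$, with an invariant Clifford connection $\nabla$, put
\[
D_t := D + it\,c(v), \qquad t \geq 0.
\]

\begin{proposition} \label{prop estimate}
Let $p \geq 1$, and let $C \subset M$ be closed, invariant and disjoint from $\Phi^{-1}(0)$. There are $a, b>0$ such that
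\[
\|D_ts\|^2 \geq (at - b)\|s\|^2
\]
for all $t \geq 0$ and all smooth invariant sections $s$ supported in $C$.
\end{proposition}

For an endomorphism $A$ of a tangent space with orthonormal basis $e_k$, write $\gamma(A) := \sum_k c(e_k)c(Ae_k)$, and let $\|A\|_1$ be the sum of the singular values of $A$. The singular value decomposition shows that
\begin{equation} \label{eq gamma}
\|\gamma(A)\| \leq \|A\|_1.
\end{equation}
Let $\kappa(X)$ be the bundle endomorphism $\nabla_{X_M} - \mathcal{L}_X$. On invariant sections, $\nabla_v = \kappa(\psi)$, so that
\begin{equation} \label{eq Bochner}
D_t^2 = D^2 + t^2|v|^2 + tW, \qquad W := i\gamma(\nabla v) - 2i\kappa(\psi).
\end{equation}
Below, inequalities between endomorphisms refer to their Hermitian parts.

\begin{lemma} \label{lem pointwise}
Suppose $v(x) = 0$, and let $A := (\nabla v)_x$. Then
\[
W_x \geq 2p\,|\Phi(x)|_x^2 - \|A\|_1.
\]
\end{lemma}
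\begin{proof}
The element $\beta := \psi(x)$ lies in $\g_x$. Its action on $T_xM$ is $A_0 = JS$, where $S$ is symmetric and commutes with $J$. The endomorphism $\kappa(\beta)_x$ is the action of $\beta$ on the fibre $\bigwedge_{\C}(T_xM,J) \otimes L_x^p$. On $L_x^p$, this is multiplication by $ip|\Phi(x)|_x^2$.

Diagonalise $S$ over $\C$, with eigenvalues $w_j$. Let $N_j$ be the projection onto the exterior products containing the $j$th eigenvector. Then $\beta$ acts on $\bigwedge_{\C}T_xM$ as $i\sum_j w_jN_j$, while $i\gamma(A_0) = 2\sum_j w_j(1-2N_j)$. With $\tr$ denoting the real trace, we find
\begin{equation} \label{eq W}
W_x = i\gamma(A) + \tfrac12 \tr S - \tfrac{i}{2}\gamma(A_0) + 2p|\Phi(x)|_x^2.
\end{equation}

Write $T_xM = E' \oplus E''$, with $E' = \ker A_0$ and $E'' = \operatorname{im} A_0$. Since $v$ is invariant, $A$ commutes with $A_0$, so $A = A' \oplus A''$. We compute $A''$. Let $X_j$ be an orthonormal basis of $\g$ for $(\cdot,\cdot)_x$, and put $V_j := (X_j)_M(x)$. Then
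\[
\psi = \sum_j \Phi_{X_j}X_j + \epsilon,
\]
where $\epsilon$ takes values in $\z$, by the choice of inner products. The map $\epsilon$ is $G^0$-invariant, so $d_x\epsilon$ vanishes on $E''$. Also $d_x\Phi_{X_j}(u) = \langle JV_j, u\rangle$. For $u \in E''$, we therefore have
\[
Au = A_0u + \sum_j \langle JV_j, u\rangle V_j = J(S-P)u,
\qquad Pu := \sum_j \langle JV_j, u\rangle JV_j.
\]
Thus $P$ is a positive semidefinite operator on $E''$, and $A_0 = A'' + JP$ there. Substituting this in \eqref{eq W}, with traces taken over $E''$, gives
\begin{multline*}
W_x = i\gamma(A') + \tfrac12\bigl(i\gamma(A'') + \tr(S-P)\bigr) \\
+ \tfrac12\bigl(\tr P - i\gamma(JP)\bigr) + 2p|\Phi(x)|_x^2.
\end{multline*}
By \eqref{eq gamma}, the first term is at least $-\|A'\|_1$. The second is at least $-\|A''\|_1$, because $|\tr(S-P)| \leq \|S-P\|_1 = \|A''\|_1$. The third is nonnegative, because $\|JP\|_1 = \tr P$.
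\end{proof}

\noindent \emph{Proof of Proposition \ref{prop estimate}.}
Lemma \ref{lem stokes} allows us to integrate by parts with invariant sections. For any invariant vector field $w$, expanding $\|\nabla s + t\,w \otimes s\|^2 \geq 0$ gives
\[
\|\nabla s\|^2 + t^2\bigl\| |w|s \bigr\|^2 \geq t \int_M f \dv(w)|s|^2.
\]
Together with \eqref{eq Bochner} and the Lichnerowicz formula, this shows that
\begin{multline*}
\|D_ts\|^2 \geq \int_M f\Bigl( t^2\bigl(|v|^2 - |w|^2\bigr)|s|^2 + t \Real \bigl\langle (\dv w + W)s, s \bigr\rangle \Bigr) \\
- \mathrm{const}\,\|s\|^2.
\end{multline*}

Let $x \in C$. We first prove the estimate for sections supported in a small invariant neighbourhood of $G\cdot x$. If $v(x) \neq 0$, take $w = 0$. If $v(x) = 0$, then the polar decomposition of $A$ gives a $G_x$-equivariant contraction $O_x$ with $\tr(O_xA) = \|A\|_1$. For small $\delta>0$, extend $(1-\delta)O_x$ to an invariant endomorphism $O$ of $TM$, of norm at most $1$ near $G\cdot x$. Take $w = Ov$. Then $|w| \leq |v|$ and $\dv w(x) = (1-\delta)\|A\|_1$. Since $\Phi(x) \neq 0$, Lemma \ref{lem pointwise} shows that $\dv w + W$ is positive definite at $x$ if $\delta$ is small enough. This proves the local estimate.

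If $\chi_j$ are finitely many smooth invariant functions with $\sum_j \chi_j^2 = 1$, then
\begin{equation} \label{eq IMS}
\|D_ts\|^2 = \sum_j \|D_t(\chi_js)\|^2 - \sum_j \bigl\| |d\chi_j| s \bigr\|^2.
\end{equation}
Since $C/G$ is compact, this identity combines the local estimates into the global one. \hfill $\square$

\subsection{From high powers to all powers}

The idea of passing from an asymptotic formula to an exact one via quasi-polynomiality goes back to Meinrenken \cite{Mein1}; see also Szenes and Vergne \cite{SV}. We obtain quasi-polynomiality from a Koszul complex.

\medskip \noindent
\emph{Proof of part (ii).} If $0 \notin \Phi(M)$, take $C = M$ in Proposition \ref{prop estimate}. Then $D_t$ has no invariant kernel for large $t$, so $q(p) = 0$ for all $p \geq 1$.

Otherwise, note that for $m \in \Phi^{-1}(0)$, the identity component of $G_m$ acts trivially on $L_m$. There are finitely many orbit types, so there is a $k \geq 1$ such that $G_m$ acts trivially on $L_m^k$ for all these $m$. By the slice theorem and cocompactness, there is an invariant section $\varsigma$ of $\C^d \otimes L^k$, for some $d$, without zeros on $\Phi^{-1}(0)$.

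Consider the graded bundle
\[
\Bigl( \bigwedge\nolimits^{0,*}T^*M \otimes L^p \Bigr) \hot \bigwedge\nolimits^* (\C^d \otimes L^k).
\]
On it we have the direct sum $D_t$ of the deformed Dirac operators for the powers $L^{p+jk}$. We also have the odd endomorphism $u := 1 \hot \bigl(\varsigma\wedge{} + (\varsigma\wedge{})^*\bigr)$, with $u^2 = |\varsigma|^2$. As $u$ anticommutes with Clifford multiplication, $D_tu + uD_t$ is a bounded endomorphism that does not depend on $t$.

Choose smooth invariant functions with $\chi_1^2 + \chi_2^2 = 1$, such that $\varsigma$ has no zeros on the support of $\chi_1$, and $\Phi$ has none on the support of $\chi_2$. By \eqref{eq IMS} and Proposition \ref{prop estimate}, there are $a,b>0$ such that
\[
\|(D_t + Ru)s\|^2 \geq aR^2\|\chi_1s\|^2 + at\|\chi_2s\|^2 - b(1+R)\|s\|^2
\]
for all $t,R \geq 0$ and all invariant $s$. Take $R$ large, and then $t \geq R^2$. Then $D_t + Ru$ has no invariant kernel, so its index on invariant sections is zero. This says that
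\[
\sum_{j=0}^d (-1)^j \binom{d}{j}\, q(p+jk) = 0 \qquad \text{for all $p \geq 1$.}
\]
Hence $q$ is a polynomial on the positive integers in each residue class modulo $k$.

If $G$ acts freely on $\Phi^{-1}(0)$, then $Q(M_0, L_0^p)$ is a polynomial in $p$, by the Riemann--Roch theorem. By \eqref{eq MZ} it equals $q(p)$ for large $p$, and hence for all $p \geq 1$. \hfill $\square$

\begin{remark}
Freeness was only used through \eqref{eq MZ}. Mathai and Zhang remark, without giving details, that \eqref{eq MZ} extends to orbifold reduced spaces. Given that extension, the argument above proves \eqref{eq HL} whenever $0 \in \Phi(M)$ is a regular value. For connected $G$ no extension is needed: by part (i), $G$ is then compact, and Theorem \ref{thm cpt} applies.
\end{remark}

\subsection*{Assumptions and notation}

\begin{itemize}
\item Lie groups and manifolds are second countable, and actions are smooth.
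\item $G^0$ is the identity component of $G$, and $V^0$ is the annihilator of a subspace $V$.
\item $X_M(m) = \frac{d}{dt}\big|_{t=0}\exp(tX)m$, and $\Phi_X = \langle \Phi, X\rangle$.
\item Roots and weights are real: $e^{\lambda}(\exp X) = e^{i\langle \lambda, X\rangle}$.
\item Clifford multiplication satisfies $c(v)^2 = -|v|^2$, and $\hot$ is the graded tensor product.
\end{itemize}

\end{document}
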